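# Continuous maps on special Aronszajn trees: large fibres, sharp bounds, and the role of ♦

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen, Larson and Steprāns proved from $\diamondsuit$ that for every totally imperfect metric space $B$ of size at most $\aleph_1$, some special Aronszajn tree has no continuous map into $B$ with discrete fibres. We show that the tree can be chosen so that every continuous map into $B$ has a fibre containing copies of all countable ordinals. Under $\diamondsuit$, one tree handles any family of fewer than $\mathfrak b(\omega_1)$ such spaces. Under $\diamondsuit^*$, the exact threshold is $\mathfrak d_{\rm cl}(\omega_1)$. For $\sigma$-discrete spaces of any size, $\diamondsuit(\mathrm{non}(\mathcal M))$ suffices. Finally, $\diamondsuit$ cannot be replaced by GCH, even for $B=\mathbb Q$.

## 1. Introduction

For a tree $T$, we write $T_\alpha$ for its $\alpha$th level, $x{\downarrow}$ for the set of strict predecessors of $x$, and $x|\alpha$ for the node of height $\alpha$ at or below $x$. Trees carry the tree topology. Thus $\psi$ is continuous iff $\psi(x|\alpha)\to\psi(x)$ as $\alpha\to\mathrm{ht}(x)$, for every $x$ of limit height. *Increasing* means strictly increasing. An Aronszajn tree is *special* if it is a countable union of antichains, or equivalently has an increasing map into $\mathbb Q$. A space is *totally imperfect* if it contains no copy of $2^\omega$.

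### Previous results

**Theorem (Kunen–Larson–Steprāns [7]).** *Assume $\diamondsuit$. If $B$ is a totally imperfect metric space and $|B|\le\aleph_1$, then some special Aronszajn tree has no continuous map into $B$ with discrete fibres.*

Continuous increasing maps into $\mathbb R$ have discrete fibres. So $\diamondsuit$ gives a special Aronszajn tree with no continuous increasing map into $\mathbb Q$.

It is also shown in [7] that every special Aronszajn tree has a continuous increasing map into some totally imperfect set of reals. Under CH, the sum of all these sets is a space of size $2^{\aleph_1}$ for which the conclusion above fails. The same paper notes that under $\mathrm{MA}(\aleph_1)$ every Aronszajn tree has a continuous increasing map into $\mathbb Q$. Jensen proved that GCH is consistent with all Aronszajn trees being special (see Shelah's proof in [9, Ch. V]), but that theorem does not assert continuity. I know of no later improvement of the results of [7].

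### New results

Say that $T$ **defeats** $B$ if every continuous $\psi:T\to B$ has a single fibre that contains, for every $\alpha<\omega_1$, a chain homeomorphic to $\alpha+1$. The conclusion in [7] corresponds to the case $\alpha=\omega$.

We use two cardinals from [4]. The cardinal $\mathfrak b(\omega_1)$ is the least size of a subset of $\omega_1^{\omega_1}$ that is unbounded modulo countable sets. The cardinal $\mathfrak d_{\rm cl}(\omega_1)$ is the least size of a family $\mathcal D\subseteq\omega_1^{\omega_1}$ such that each $h\in\omega_1^{\omega_1}$ is strictly below some $g\in\mathcal D$ on a club. We have
$$\aleph_2\le\mathfrak b(\omega_1)\le\mathfrak d_{\rm cl}(\omega_1)\le2^{\aleph_1}.$$
By [4], $\mathfrak b(\omega_1)$ can be made arbitrarily large by countably closed forcing, and hence together with $\diamondsuit$.

**Theorem A.** *Let $\mathcal F$ be a family of totally imperfect metric spaces, each of size at most $\aleph_1$.*

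1. *If $\diamondsuit$ holds and $|\mathcal F|<\mathfrak b(\omega_1)$, then one special Aronszajn tree defeats every member of $\mathcal F$.*
2. *The same is true if $\diamondsuit^*$ holds and $|\mathcal F|<\mathfrak d_{\rm cl}(\omega_1)$.*
3. *The bound in (2) is optimal. Under CH there is a family of at most $\mathfrak d_{\rm cl}(\omega_1)$ totally imperfect sets of reals such that every special Aronszajn tree has a continuous increasing map into one of them.*

**Corollary.** *A totally imperfect metric space $B$ is defeated by a special Aronszajn tree if $\diamondsuit$ holds and $|B|<\min(\mathfrak b(\omega_1),\aleph_\omega)$, or if $\diamondsuit^*$ holds and $|B|<\min(\mathfrak d_{\rm cl}(\omega_1),\aleph_\omega)$. Under CH, even the conclusion of [7] fails for some totally imperfect metric space of size at most $\mathfrak d_{\rm cl}(\omega_1)$.*

Indeed, a space of size $\aleph_n$, $1\le n<\omega$, has a cofinal family of at most $\aleph_n$ subspaces of size $\aleph_1$, to which (1) or (2) applies. For the last assertion, take the topological sum of the family in (3).

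**Theorem B.**

1. *If $\diamondsuit(\mathrm{non}(\mathcal M))$ holds, then one special Aronszajn tree defeats all $\sigma$-discrete metric spaces, of any size. In particular it defeats $\mathbb Q$.*
2. *After adding $\kappa\ge\aleph_2$ Cohen reals to any model of ZFC, every metric space of size less than $\kappa$ is defeated by a special Aronszajn tree.*

The principle in (1), recalled in Section 5, is a consequence of $\diamondsuit$ that does not imply CH [8]. By (2), the full conclusion of [7] is consistent with the failure of CH.

**Theorem C.** *If ZFC is consistent, then so is ZFC + GCH + "every Aronszajn tree has a continuous increasing map into $\mathbb Q$".*

The Cantor scheme in Lemma 3.1 comes from [7], and the map $w$ in Section 4 is a variant of a map used there. Section 5 is modelled on the Suslin tree construction in [8]. Section 6 uses Shelah's method of promises [9, Ch. V, §6], [2], with approximations on closed sets of levels as in [6].

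Throughout, $\theta$ is a sufficiently large regular cardinal.

## 2. Rich trees

A *standard tree* of height $\eta\le\omega_1$ is a tree $T$ with levels $T_\alpha=\{\alpha\}\times\omega$ for $\alpha<\eta$, together with an increasing $\varphi:T\to\mathbb Q$ such that:

$(*)$ If $\mathrm{ht}(x)<\alpha<\eta$ and $q>\varphi(x)$, then some $y\in T_\alpha$ above $x$ has $\varphi(y)<q$.

Let $P=P(T)$ be the set of pairs $(x,q)\in T\times\mathbb Q$ with $\varphi(x)<q$. Put $(x',q')\le(x,q)$ if $x'\ge x$ and $q'\le q$. For $p=(x,q)$, let
$$[p]=\{y\ge x:\varphi(y)<q\}.$$

For limit $\delta$, let $P_\delta=P(T_{<\delta})$. A *$\delta$-branch* is a chain in $T_{<\delta}$ that meets every level below $\delta$. It is *bounded* if $\varphi$ is bounded on it. A $\delta$-branch $b$ *obeys* $(x,q)$ if $x\in b$ and $\sup\varphi[b]<q$. It *meets* $D\subseteq P$ if it obeys a member of $D$. The conditions obeyed by $b$ form a filter on $P_\delta$.

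Given $p\in P_\delta$ and countably many dense subsets of $P_\delta$, some $\delta$-branch obeys $p$ and meets them all. To see this, use $(*)$ to take a descending sequence below $p$ through the dense sets, with heights cofinal in $\delta$ and strictly decreasing second coordinates.

Call a set of bounded $\delta$-branches *ample* if every $p\in P_\delta$ is obeyed by one of them.

**The construction scheme.** Let $\varphi=0$ on $T_0$. Give each node $x$ immediate successors $x_k$, $k<\omega$, with $\varphi(x_k)=\varphi(x)+2^{-k}$. At a limit $\delta$, choose a countable ample set $\mathcal B_\delta$ and list it without repetition as $\{b_m:m<\omega\}$. Put the node $y_m=(\delta,m)$ on top of $b_m$, with a rational value satisfying
$$\sup\varphi[b_m]<\varphi(y_m)<\sup\varphi[b_m]+2^{-m}.$$

**Lemma 2.1.** *If $\mathcal B'\subseteq\mathcal B_\delta$ is ample and $p\in P_\delta$, then some $y\in T_\delta\cap[p]$ has $y{\downarrow}\in\mathcal B'$.*

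*Proof.* Let $p=(x,q)$ and take a rational $q'\in(\varphi(x),q)$. Infinitely many of the pairs $(x_k,q')$ are conditions. So infinitely many $b_m\in\mathcal B'$ obey $(x,q')$. Choose one with $2^{-m}<q-q'$. ∎

In particular $(*)$ is preserved, and the scheme produces a special Aronszajn tree.

Call this tree **rich** if, for every sequence $\langle D_\xi:\xi<\omega_1\rangle$ of dense subsets of $P$, there are stationarily many limit $\delta$ for which
$$\{b\in\mathcal B_\delta: b\text{ meets }D_\xi\text{ for all }\xi<\delta\}$$
is ample.

Let $M\prec H(\theta)$ be countable, with $T,\varphi\in M$ and $\delta=M\cap\omega_1$. A node $y\in T_\delta$ is *$M$-generic* if $y{\downarrow}$ meets every dense subset of $P$ in $M$. In that case $y{\downarrow}$ also meets every set in $M$ that is dense below a condition it obeys. Call $M$ *good* if $[p]$ contains an $M$-generic node for every $p\in P\cap M=P_\delta$.

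**Lemma 2.2.** *If $T$ is rich, every element of $H(\theta)$ belongs to a good model.*

*Proof.* Take a continuous chain $\langle M_\xi:\xi<\omega_1\rangle$ of countable elementary submodels containing $T$, $\varphi$ and the given element, with $\xi\subseteq M_\xi$. List the dense sets in its union as $\langle D_\xi:\xi<\omega_1\rangle$. For club many $\delta$, we have $M_\delta\cap\omega_1=\delta$ and every dense set in $M_\delta$ is listed before $\delta$. Apply richness and Lemma 2.1. ∎

Let $\psi:T\to B$ be a continuous map into a metric space $(B,d)$. Let $X_p$ be the closure of $\psi([p])$ in $B$. These sets are nonempty and shrink as $p$ is extended. By continuity, for $y$ of limit height,
$$\text{if }y{\downarrow}\text{ obeys }p,\text{ then }\psi(y)\in X_p.\tag{2.1}$$
Say that $\psi$ *splits* if every $p$ has extensions $p_0,p_1$ with $X_{p_0}\cap X_{p_1}=\emptyset$.

**Lemma 2.3.** *Let $T$ be rich and let $\psi:T\to B$ be continuous, with $B$ metric.*

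(a) *For each $\varepsilon>0$, the set $\{p:\operatorname{diam}X_p<\varepsilon\}$ is dense.*

(b) *Either $\psi$ splits, or some fibre of $\psi$ contains a chain homeomorphic to $\alpha+1$ for every $\alpha<\omega_1$.*

*Proof.* (a) Suppose that $p=(x_0,q)$ has no such extension. Take a good $M$ containing $\psi,B,p,\varepsilon$, and an $M$-generic $y\in[p]$. By continuity there is $x$ with $x_0\le x<y$ such that $d(\psi(s),\psi(x))<\varepsilon/3$ whenever $x\le s<y$.

For each $r\le(x,q)$ we have $\operatorname{diam}X_r\ge\varepsilon$, so some $s\in[r]$ has $d(\psi(s),\psi(x))\ge\varepsilon/3$. Hence
$$\{(s,q')\le(x,q):d(\psi(s),\psi(x))\ge\varepsilon/3\}$$
is dense below $(x,q)$. This set belongs to $M$, so $y{\downarrow}$ meets it. This contradicts the choice of $x$.

(b) Suppose that $p$ witnesses that $\psi$ does not split. Take a good $M$ containing $\psi,B,p$, and let $y\in[p]$ be any $M$-generic node. For each rational $\varepsilon>0$, the branch $y{\downarrow}$ obeys some $p_0\le p$ with $\operatorname{diam}X_{p_0}<\varepsilon$. The set $X_{p_0}$ contains $\psi(y)$ and intersects $X_r$ for every $r\le p$. Therefore
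$$\psi(y)\in\bigcap_{r\le p}X_r.$$
By (a), this intersection is a singleton $\{a\}$. Thus $a\in M$. The fibre $F=\psi^{-1}\{a\}$ belongs to $M$ and contains every $M$-generic node in $[p]$.

We claim that for every $\alpha<\omega_1$ the set
$$E_\alpha=\{(x,q)\le p:\operatorname{otp}(F\cap x{\downarrow})\ge\alpha\}$$
is dense below $p$. Otherwise the least counterexample $\alpha$ is in $M$, and some $r=(x,q)\le p$ in $M$ has no extension in $E_\alpha$. Take an $M$-generic $y\in[r]$. Its branch meets $E_\beta$ for all $\beta<\alpha$, and $y\in F$. So $F\cap(y{\downarrow}\cup\{y\})$ has order type at least $\alpha$. If $y'$ is an immediate successor of $y$ with $\varphi(y')<q$, then $(y',q)\in E_\alpha$ extends $r$. This contradiction proves the claim.

Finally, each $F\cap x{\downarrow}$ is closed in the well-ordered space $x{\downarrow}$, so it is homeomorphic to its order type. ∎

So to show that a rich tree defeats $B$, it suffices to show that no continuous map into $B$ splits.

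**Proposition 2.4.** *A rich tree defeats every $\sigma$-discrete metric space.*

*Proof.* Such a space can be written as $B=\bigcup_nB_n$, where distinct points of $B_n$ are at distance at least $\varepsilon_n>0$. Suppose that a continuous $\psi:T\to B$ splits. Take a good $M$ containing these objects, and an $M$-generic $y$.

Let $a=\psi(y)\in B_n$, and choose $x<y$ with $d(\psi(x),a)<\varepsilon_n/2$. Only one point of $B_n$ is this close to $\psi(x)$, so $a\in M$. Since $\psi$ splits, the set $\{p:a\notin X_p\}\in M$ is dense. So $y{\downarrow}$ meets it, contradicting (2.1). ∎

## 3. Proof of Theorem A(1) and A(2)

**Lemma 3.1.** *Suppose that $T$ is rich, $B$ is a totally imperfect metric space, and $\psi:T\to B$ is continuous and splits. Then for club many $\delta$ there is a bounded $\delta$-branch along which $\psi$ has no limit in $B$.*

*Proof.* By Lemma 2.3(a), club many limit $\delta$ have the following property: for each $n$, every $p\in P_\delta$ has extensions $p_0,p_1\in P_\delta$ such that $X_{p_0},X_{p_1}$ are disjoint and have diameter less than $2^{-n}$.

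Fix such a $\delta$ and a sequence $\delta_n\nearrow\delta$. Choose $p_s\in P_\delta$ for $s\in2^{<\omega}$ so that $p_{s0},p_{s1}$ are such a pair of extensions of $p_s$ for $n=|s|$, with nodes of height at least $\delta_n$.

For $z\in2^\omega$, the nodes of the conditions $p_{z|n}$ generate a bounded $\delta$-branch $b_z$. Each $[p_{z|n}]$ contains a tail of $b_z$. If $\psi$ had a limit $\ell(z)\in B$ along every $b_z$, then $\ell(z)\in\bigcap_nX_{p_{z|n}}$. So $\ell:2^\omega\to B$ would be continuous and injective, hence an embedding. This is impossible. ∎

**Coding.** We consider standard trees of height $\omega_1$ equipped either with an $\omega_1$-sequence of subsets of $P$, or with a map into $\omega_1$. Such a structure is given by relations on countable ordinals and rationals. Fix an enumeration in type $\omega_1$ of the possible atomic facts. This codes each structure by a set $X\subseteq\omega_1$, in such a way that $X\cap\delta$ codes its restriction to $\delta$ for club many $\delta$.

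Let $\langle\mathcal A_\delta:\delta<\omega_1\rangle$ be a sequence of countable sets such that, for each $X\subseteq\omega_1$, the set $\{\delta:X\cap\delta\in\mathcal A_\delta\}$ is stationary in case (1) and contains a club in case (2). CH holds in both cases. For each limit $\delta$, enumerate $\mathcal P(\delta\times\omega)$ in type $\omega_1$. Assume that each $B\in\mathcal F$ has a subset of $\omega_1$ as its underlying set.

Before building the tree, choose $f_B\in\omega_1^{\omega_1}$ for each $B\in\mathcal F$ with this property:

> If a member of $\mathcal A_\delta$ codes a standard tree of limit height $\delta$ and a map into $B$ that fails to converge along some bounded $\delta$-branch, then some such branch has index less than $f_B(\delta)$.

This is possible because $\mathcal A_\delta$ is countable. By the bound on $|\mathcal F|$, there is $g\in\omega_1^{\omega_1}$ such that every set $S_B=\{\delta:f_B(\delta)\le g(\delta)\}$ is co-countable in case (1) and stationary in case (2). In both cases,
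$$\{\delta\in S_B:X\cap\delta\in\mathcal A_\delta\}\text{ is stationary for all }B\in\mathcal F,\ X\subseteq\omega_1.\tag{3.1}$$

Now run the scheme. At a limit $\delta$, choose a countable ample $\mathcal B_\delta$ that includes:

- all bounded $\delta$-branches of index less than $g(\delta)$;
- for each member of $\mathcal A_\delta$ coding $T_{<\delta}$ with a $\delta$-sequence of dense subsets of $P_\delta$, an ample set of branches meeting all those dense sets.

If the sets $D_\xi$, $\xi<\omega_1$, are dense in $P$, then for club many $\delta$ all the sets $D_\xi\cap P_\delta$, $\xi<\delta$, are dense in $P_\delta$. So the second clause makes $T$ rich.

Suppose that $B\in\mathcal F$ and that a continuous $\psi:T\to B$ splits. By (3.1), some $\delta\in S_B$ in the club of Lemma 3.1 has the restriction of $(T,\varphi,\psi)$ coded in $\mathcal A_\delta$. By the first clause, $\mathcal B_\delta$ contains a branch along which $\psi$ does not converge. Then $\psi$ is discontinuous at the node on top of that branch, a contradiction. By Lemma 2.3(b), $T$ defeats $B$. ∎

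## 4. Proof of Theorem A(3)

We first set up an interpolation device, which is used again in Section 6.

Let $C\subseteq\omega_1$ be a club containing $0$. For $\gamma\in C$, let $\gamma'$ be the next point of $C$. Choose a continuous increasing map $e_\gamma:[\gamma,\gamma']\to\mathbb Q\cap[0,1)$ with $e_\gamma(\gamma)=0$. Such maps exist on all countable closed intervals of ordinals, by induction on their length. Put
$$\beta(\xi)=\sup(C\cap\xi)\in C,\qquad e(\xi)=e_{\beta(\xi)}(\xi).$$
The following are immediate.

- **(I1)** The map $\xi\mapsto(\beta(\xi),e(\xi))$ is lexicographically increasing.
- **(I2)** If $\xi$ is a limit point of $C$, then $e(\xi)=0$ and $\beta(\xi)=\xi=\sup_{\eta<\xi}\beta(\eta)$.
- **(I3)** At every other limit $\xi$, we have $\beta(\xi)<\xi$, the function $\beta$ is constant on $(\beta(\xi),\xi]$, and $e$ is continuous at $\xi$.

Fix a bijection $\pi:\omega^2\to\omega$. Identify $R\subseteq\omega^2$ with the real $\sum_{(m,n)\in R}3^{-\pi(m,n)}$. This embeds $\mathcal P(\omega^2)$ homeomorphically in $\mathbb R$. Let $\mathrm{WO}$ be the set of reflexive well-orderings of subsets of $\omega$. We use two classical facts [5]. The set $\mathrm{WO}$ is coanalytic, hence universally measurable. Also, order types are bounded below $\omega_1$ on each analytic subset of $\mathrm{WO}$.

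Using CH, enumerate $\mathbb R$ in type $\omega_1$. For $g\in\omega_1^{\omega_1}$, let
$$A_g=\{0\}\cup\{R\in\mathrm{WO}:\operatorname{index}(R)<g(\operatorname{otp}R)\},\qquad B_g=A_g+\mathbb Q.$$

*Each $B_g$ is totally imperfect.* Let $\mu$ be a nonatomic Borel probability measure on $\mathbb R$. Choose a $\sigma$-compact $K\subseteq\mathrm{WO}$ with $\mu(\mathrm{WO}\setminus K)=0$. By boundedness, $K\cap A_g$ is countable, so $A_g$ is $\mu$-null. Applying this to translates of $\mu$ shows that $B_g$ is $\mu$-null. Every Cantor set carries such a measure, so $B_g$ contains no Cantor set.

Let $\mathcal D$ witness the value of $\mathfrak d_{\rm cl}(\omega_1)$. We show that $\{B_g:g\in\mathcal D\}$ is as required. Let $T$ be any special Aronszajn tree, and let $k:T\to\omega$ be injective on chains. Define
$$w(x)=\{(k(s),k(t)):s\le t<x\}\in\mathrm{WO},\qquad\varepsilon(x)=3^{-\pi(k(x),k(x))}.$$
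The order type of $w(x)$ is $\mathrm{ht}(x)$. As a real-valued map, $w$ is continuous, and
$$x<y\ \Longrightarrow\ w(y)\ge w(x)+\varepsilon(x).\tag{4.1}$$

Let $h(\alpha)<\omega_1$ bound the indices of the countably many reals in $w[T_\alpha]$. Choose $g\in\mathcal D$ above $h$ on a club, and let $C$ be this club with $0$ added. Then $w[T_\alpha]\subseteq A_g$ for all $\alpha\in C$. For $x$ of height $\xi$, put $x^*=x|\beta(\xi)$ and
$$\psi(x)=w(x^*)+\varepsilon(x^*)e(\xi)\in B_g.$$
By (I1) and (4.1), $\psi$ is increasing. If $\xi$ is a limit point of $C$, then $\psi(x)=w(x)$ and $w(x|\beta(\eta))\le\psi(x|\eta)<w(x)$ for $\eta<\xi$. So $\psi$ is continuous at $x$ by (I2). At the other limit levels, continuity follows from (I3). ∎

## 5. Proof of Theorem B

For each countable limit $\delta$, fix a sequence $\delta_n\nearrow\delta$ and an enumeration $\langle r^\delta_k:k<\omega\rangle$ of $(\delta\times\omega)\times\mathbb Q$.

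Given a standard tree $S$ of height $\delta$, a condition $p\in P(S)$, and $z\in\omega^\omega$, define a descending sequence as follows.

- Let $p_0=p$.
- Let $p_n'=r^\delta_{z(n)}$ if this is a condition extending $p_n$. Otherwise let $p_n'=p_n$.
- Let $p_{n+1}$ be the first extension of $p_n'$ that has a node of height at least $\delta_n$ and a strictly smaller second coordinate.

This sequence generates a $\delta$-branch $b(S,p,z)$ that obeys all its terms. If $D\subseteq P(S)$ is dense, then
$$O(S,p,D)=\{z:\exists n\ p_n'\in D\}$$
is dense and open in $\omega^\omega$. Indeed, $p_n$ depends only on $z|n$, and $z(n)$ can name any extension of $p_n$.

For a sequence $\vec z=\langle z_\delta:\delta<\omega_1\rangle$, let $T^{\vec z}$ be a tree built by the scheme with
$$\mathcal B_\delta=\{b(T_{<\delta},p,z_\delta):p\in P_\delta\}.$$

**Proof of (1).** The principle $\diamondsuit(\mathrm{non}(\mathcal M))$ of [8] says the following. Suppose that $F$ assigns a code for a meagre subset of $\omega^\omega$ to each member of $2^{<\omega_1}$, and that $F|2^\delta$ is Borel for every $\delta$. Then there is $\vec z$ such that, for every $X\in2^{\omega_1}$, the set $\{\delta:z_\delta\notin F(X|\delta)\}$ is stationary.

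If $s\in2^\delta$ codes a standard tree $S$ of limit height $\delta$ and dense sets $D_\xi\subseteq P(S)$ for $\xi<\delta$, put
$$F(s)=\omega^\omega\setminus\bigcap\{O(S,p,D_\xi):p\in P(S),\ \xi<\delta\}.$$
Otherwise put $F(s)=\emptyset$. For fixed $\delta$ the levels of $S$ are prescribed. So both the case distinction and the codes of the open sets are defined by quantification over fixed countable sets, and $F|2^\delta$ is Borel.

For the resulting $\vec z$, the tree $T^{\vec z}$ is rich: let $X$ code this tree together with the given sequence of dense sets. Proposition 2.4 finishes the proof. ∎

**Proof of (2).** Let $G$ be generic for $\mathrm{Fn}(\kappa\times\omega,\omega)$, with the ladders and enumerations above chosen in $V$. Let $B\in V[G]$ be a metric space whose underlying set is a cardinal less than $\kappa$. By the countable chain condition, $B\in V[G|I]$ for some $I\subseteq\kappa$ in $V$ of size less than $\kappa$.

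In $V$, choose distinct $j_\delta\in\kappa\setminus I$ for $\delta<\omega_1$. Let $z_\delta$ be the Cohen real at coordinate $j_\delta$, and let $T=T^{\vec z}$. Put
$$W_\delta=V\big[G|(\kappa\setminus\{j_\gamma:\gamma\ge\delta\})\big].$$
Then $B\in W_\delta$, and $z_\delta$ is Cohen over $W_\delta$.

If $X:\omega_1\to V$ is in $V[G]$, then $X|\delta\in W_\delta$ for club many $\delta$, because each value of $X$ has a name with countable support. In particular, for club many $\delta$ the standard tree $T_{<\delta}$ is in $W_\delta$. For these $\delta$, every member of $\mathcal B_\delta$ meets every dense subset of $P_\delta$ in $W_\delta$. Applying the same observation to a code for a sequence of dense sets shows that $T$ is rich.

Suppose that a continuous $\psi:T\to B$ splits. Choose $\delta$ as above such that $\psi|T_{<\delta}\in W_\delta$ and every $p\in P_\delta$ has extensions $p_0,p_1\in P_\delta$ with $X_{p_0}\cap X_{p_1}=\emptyset$. Take $y\in T_\delta$ and let $a=\psi(y)$, so $a\in W_\delta$. The set
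$$\{p\in P_\delta:a\notin\overline{\psi([p]\cap T_{<\delta})}\}$$
is dense in $P_\delta$ and belongs to $W_\delta$. So $y{\downarrow}$ meets it, contradicting continuity at $y$. Hence $T$ defeats $B$. ∎

## 6. Proof of Theorem C

### 6.1. Two reductions

It suffices to treat downward closed Aronszajn subtrees of $\omega^{<\omega_1}$. Given any Aronszajn tree $S$, choose $k:S\to\omega$ injective on each level, and put $\sigma(x)=\langle k(x|\xi):\xi<\mathrm{ht}(x)\rangle$. This map preserves heights and commutes with restrictions, so it is continuous and increasing. Its range is downward closed and has countable levels. An uncountable branch of the range would list the $k$-values along an uncountable branch of $S$, so the range is Aronszajn.

Fix such a tree $T\subseteq\omega^{<\omega_1}$. For closed $c\subseteq\omega_1$, a *$c$-map* is an increasing $f:\bigcup_{\alpha\in c}T_\alpha\to\mathbb Q$ such that
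$$f(x)=\sup\{f(x|\gamma):\gamma\in c\cap\mathrm{ht}(x)\}$$
whenever $\mathrm{ht}(x)$ is a limit point of $c$.

**Lemma 6.1.** *If $T$ has a $C$-map $f$ for some club $C$ containing $0$, then $T$ has a continuous increasing map into $\mathbb Q$.*

*Proof.* Let $L=\mathbb Q\times(\mathbb Q\cap[0,1))$, ordered lexicographically. With $\beta,e$ as in Section 4, put $\psi(x)=(f(x|\beta(\xi)),e(\xi))$ for $x\in T_\xi$. This map is increasing by (I1). By (I2) and (I3), $\psi(x)$ is the supremum in $L$ of $\psi[x{\downarrow}]$ whenever $\xi$ is a limit. The order $L$ is countable and dense without endpoints, so it is isomorphic to $\mathbb Q$. ∎

### 6.2. The iteration theorem

We recall three properties of a forcing $\mathbb S$; see [1, §5].

A *tower* is a continuous chain $\langle M_i:i\le\rho\rangle$, $\rho<\omega_1$, of countable elementary submodels of $H(\theta)$ with $\langle M_j:j\le i\rangle\in M_{i+1}$ for $i<\rho$. The forcing $\mathbb S$ is *${<}\omega_1$-proper* if, for every tower with $\mathbb S\in M_0$, each $p\in\mathbb S\cap M_0$ has an extension that is $(M_i,\mathbb S)$-generic for all $i$.

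A *completeness system* $\mathbb D$ is defined on triples $(N,R,r)$, where $N$ is a countable transitive model of ZFC without Power Set, $R\in N$ is a poset, and $r\in R$. Its value is a nonempty family of sets of $N$-generic filters on $R$ containing $r$.

- $\mathbb D$ is *countably complete* if countably many members of any one value always have nonempty intersection.
- $\mathbb D$ is *simple* if its values have the form $\{\mathcal X_\tau:\tau\in H(\omega_1)\}$, where one fixed formula defines $\mathcal X_\tau$ over $H(\omega_1)$ from $\tau,N,R,r$.
- $\mathbb S$ is *$\mathbb D$-complete* if, whenever $M\prec H(\theta)$ is countable, $\mathbb S\in M$, $p\in\mathbb S\cap M$, and $\pi:M\to N$ is the transitive collapse, some member of $\mathbb D(N,\pi(\mathbb S),\pi(p))$ consists of filters whose preimages have lower bounds in $\mathbb S$.

For the *$\aleph_2$-p.i.c.*, the following condition is sufficient. Whenever $h:M\to M'$ is an isomorphism of countable elementary submodels of $H(\theta)$ with $h(\mathbb S)=\mathbb S$, and $p\in\mathbb S\cap M$, some $(M,\mathbb S)$-generic $r\le p,h(p)$ forces $s\in\dot G\leftrightarrow h(s)\in\dot G$ for all $s\in\mathbb S\cap M$.

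**Theorem (Shelah [9, V.7.1 and VIII.2.4]; see also [1, §5]).** *A countable support iteration of ${<}\omega_1$-proper forcings, each $\mathbb D$-complete for a simple countably complete system, is proper and adds no reals. If CH holds, a countable support iteration of length at most $\omega_2$ of $\aleph_2$-p.i.c. forcings has the $\aleph_2$-chain condition.*

### 6.3. The forcing

For $n\ge1$, let $T^{[n]}=\bigcup_\alpha(T_\alpha)^n$, ordered coordinatewise. For $U\subseteq T^{[n]}$, write $U_\alpha=U\cap(T_\alpha)^n$. A tuple *avoids* a set if none of its entries is in that set. Say that $U$ is *dispersed on* a club $C$ if, for all $\beta<\gamma$ in $C$ and all finite $F\subseteq T_\gamma$, every member of $U_\beta$ has an extension in $U_\gamma$ avoiding $F$. This property passes to smaller clubs.

The next lemma is standard. Its ultrafilter argument goes back to [3].

**Lemma 6.2.** *Let $W\subseteq T^{[n]}$ be an uncountable set of extensions of a tuple $\bar a$ of height $\alpha$. Suppose that $W$ is closed under restriction to heights $\ge\alpha$. Then some $U\subseteq W$ contains $\bar a$ and is dispersed on a club with minimum $\alpha$.*

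*Proof.* Let $U$ consist of the members of $W$ with uncountably many extensions in $W$. Then $\bar a\in U$, and $U$ is closed under the same restrictions. Since levels are countable, each member of $U$ has extensions in $U$ at all higher levels.

Fix $\bar y\in U$. We claim that at some higher level $\gamma$, every finite set is avoided by an extension of $\bar y$ in $U_\gamma$. Otherwise, for each higher $\gamma$, choose a finite $F_\gamma\subseteq T_\gamma$ that no such extension avoids, and choose one such extension $\bar z^\gamma$. Fix a uniform ultrafilter on $\omega_1$. For each $\beta>\mathrm{ht}(\bar y)$, there are $i_\beta<n$ and $s_\beta\in F_\beta$ such that $z^\gamma_{i_\beta}|\beta=s_\beta$ for ultrafilter-many $\gamma$. Uncountably many $\beta$ have the same $i_\beta$, and the corresponding nodes $s_\beta$ form a chain. This is impossible.

Let $\gamma(\bar y)$ witness the claim. Every higher level also witnesses it, as we see by restricting the finite set to level $\gamma(\bar y)$. The required club consists of $\alpha$ and all $\gamma>\alpha$ such that $\gamma(\bar y)\le\gamma$ for every $\bar y\in U$ of height less than $\gamma$. ∎

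A condition in $\mathbb S=\mathbb S(T)$ is a quadruple $p=(c_p,f_p,C_p,\Gamma_p)$ such that:

1. $c_p$ is a countable closed subset of $\omega_1$ containing $0$, with maximum $\alpha_p$.
2. $f_p$ is a $c_p$-map with $f_p(\emptyset)=0$.
3. $C_p$ is a club with minimum $\alpha_p$.
4. $\Gamma_p$ is a countable set of *promises* $(U,\bar q)$. For each promise there is $n$ such that $U\subseteq T^{[n]}$ is dispersed on $C_p$ and $\bar q\in\mathbb Q^n$. Each promise has a *witness*: a tuple $\bar y\in U_{\alpha_p}$ with $f_p(y_i)<q_i$ for all $i<n$.

Put $r\le p$ if $c_r$ end-extends $c_p$, $f_r\supseteq f_p$, $C_r\subseteq C_p$, and $\Gamma_r\supseteq\Gamma_p$. Conditions with the same first two coordinates are compatible: intersect the clubs and unite the sets of promises. Also $|\mathbb S|\le2^{\aleph_1}$.

Write $v_p(x)=f_p(x|\alpha_p)$ for any sequence $x$ that extends a member of $T_{\alpha_p}$. Say that $p$ *respects* a rational-valued function $t$ if $v_p(x)<t(x)$ for all $x\in\operatorname{dom}t$.

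**Lemma 6.3.** *Let $\gamma\in C_p$ with $\gamma>\alpha_p$, and suppose that $p$ respects a finite partial function $t:T_\gamma\to\mathbb Q$. Then some $r\le p$ has $\alpha_r=\gamma$ and $t\subseteq f_r$.*

*Proof.* List $\Gamma_p$ in type at most $\omega$. For each promise $(U,\bar q)$ in turn, extend its witness to some $\bar z\in U_\gamma$ that avoids $\operatorname{dom}t$ and the entries of all previously chosen tuples.

Now extend $t$ to $t':T_\gamma\to\mathbb Q$ so that $t'(x)>v_p(x)$ for all $x$, and $t'(z_i)<q_i$ for each chosen tuple. This is possible because each node is subject to only finitely many upper bounds, all above its $v_p$-value. Let $r=(c_p\cup\{\gamma\},f_p\cup t',C_p\setminus\gamma,\Gamma_p)$. ∎

So, provided it preserves $\omega_1$, the forcing $\mathbb S$ adds a $C$-map for a club $C$ containing $0$. Note also that $T=\bigcup_p\operatorname{dom}f_p$ is definable from $\mathbb S$.

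### 6.4. Making the limits rational

Fix a countable $M\prec H(\theta)$ with $\mathbb S\in M$, and let $\delta=M\cap\omega_1$. For every $p\in\mathbb S\cap M$, the ordinal $\delta$ is a limit point of $C_p$. A *branch* now means a sequence $b\in\omega^\delta$ whose proper initial segments all lie in $T$. It need not belong to $T_\delta$. A *target* is a finite partial function from branches to $\mathbb Q$.

**Lemma 6.4.** *Suppose that $p\in\mathbb S\cap M$ respects a target $t$. Let $D\in M$ be dense and open, let $\eta<\delta$, and let $\varepsilon>0$. Then some $r\le p$ in $D\cap M$ satisfies*
$$\alpha_r\ge\eta\quad\text{and}\quad t(b)-\varepsilon<v_r(b)<t(b)\ \text{ for all }b\in\operatorname{dom}t.\tag{6.1}$$

*Proof.* We first find $r'\le p$ in $D\cap M$ that respects $t$. We may assume that $\operatorname{dom}t=\{b_0,\dots,b_{n-1}\}$ is nonempty. Put $q_i=t(b_i)$ and $\bar a=\bar b|\alpha_p$.

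Let $W$ be the set of $\bar y\in T^{[n]}$ extending $\bar a$ for which there is no $r\le p$ in $D$ with $\alpha_r\le\mathrm{ht}(\bar y)$ and $v_r(y_i)<q_i$ for all $i$. Then $W\in M$, and $W$ is closed under restriction to heights $\ge\alpha_p$.

Suppose that there is no $r'$ as desired. By elementarity, $\bar b|\beta\in W$ for all $\beta\in[\alpha_p,\delta)$. Since $W\in M$, it follows that $W$ is uncountable. Take $U$ and a club $C$ from Lemma 6.2. Then
$$(c_p,\ f_p,\ C_p\cap C,\ \Gamma_p\cup\{(U,\bar q)\})$$
is a condition, with $\bar a$ witnessing the new promise. Extend it to a member of $D$. By the definition of $W$, the witness for $(U,\bar q)$ in that extension is not in $W$. This contradicts $U\subseteq W$.

Given $r'$, choose $\gamma\in C_{r'}\cap\delta$ above $\eta$ and $\alpha_{r'}$ such that the nodes $b|\gamma$, $b\in\operatorname{dom}t$, are distinct. Apply Lemma 6.3 in $M$, giving $b|\gamma$ a rational value strictly between $\max(v_{r'}(b),t(b)-\varepsilon)$ and $t(b)$. ∎

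To iterate without adding reals, we must handle countably many candidates for level $\delta$ at once. A *top* $\tau$ for $M$ consists of a countable set $Y^\tau$ of branches, together with a set $U^\tau\subseteq(Y^\tau)^n$ for each $U\subseteq T^{[n]}$ that occurs in a promise of a condition in $M$. We require:

> If $p\in\mathbb S\cap M$, $(U,\bar q)\in\Gamma_p$, $\bar y\in U_{\alpha_p}$, and $F$ is a finite set of branches, then some member of $U^\tau$ extends $\bar y$ and avoids $F$.

The *true top* is given by $Y^\tau=T_\delta$ and $U^\tau=U_\delta$. It is a top by dispersedness.

Let $G$ be a filter on $\mathbb S\cap M$ with $\sup_{p\in G}\alpha_p=\delta$. Put $v_G(b)=\sup_{p\in G}v_p(b)$. Say that $G$ *fits* $\tau$ if:

- $v_G(b)\in\mathbb Q$ for all $b\in Y^\tau$;
- for each promise $(U,\bar q)$ of a member of $G$, some $\bar b\in U^\tau$ has $v_G(b_i)<q_i$ for all $i$.

If $G$ fits the true top, it has the lower bound
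$$r_G=\Big(\bigcup_{p\in G}c_p\cup\{\delta\},\ \ \bigcup_{p\in G}f_p\cup(v_G|T_\delta),\ \ \bigcap_{p\in G}C_p,\ \ \bigcup_{p\in G}\Gamma_p\Big).$$
The first clause of fitting makes the second coordinate a rational-valued map that is continuous at level $\delta$. The second clause supplies the witnesses.

**Lemma 6.5 (Fusion).** *Let $E_k\subseteq E\subseteq\mathbb S\cap M$ for $k<\omega$. Assume that whenever $p\in E$ respects a target $t$, and $k<\omega$, $\eta<\delta$, $\varepsilon>0$, some $r\le p$ in $E_k$ satisfies (6.1).*

*Let $p\in E$ respect a target $t$, and let $\tau_j$, $j<\omega$, be tops. Then there is a filter $G$ on $\mathbb S\cap M$ that contains $p$, meets every $E_k$, fits every $\tau_j$, and has $v_G(b)=t(b)$ for all $b\in\operatorname{dom}t$.*

*Proof.* There are two kinds of tasks: branches $b\in\bigcup_jY^{\tau_j}$, and triples $(U,\bar q,j)$ where $(U,\bar q)$ is a promise of a condition in $M$. List these countably many tasks so that each appears infinitely often. Fix $\eta_k\nearrow\delta$.

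We build conditions $p=p_0\ge p_1\ge\cdots$ in $E$ and targets $t=t_0\subseteq t_1\subseteq\cdots$, with $p_k$ respecting $t_k$. At step $k$, first define $t_{k+1}$.

- If the task is a branch $b\notin\operatorname{dom}t_k$, give $b$ a rational target value above $v_{p_k}(b)$.
- If the task is $(U,\bar q,j)$ with $(U,\bar q)\in\Gamma_{p_k}$, extend its witness in $p_k$ to some $\bar b\in U^{\tau_j}$ avoiding $\operatorname{dom}t_k$. Choose rational values with $v_{p_k}(b_i)<t_{k+1}(b_i)<q_i$ for all $i$. For a repeated entry, use the least of the relevant $q_i$.
- Otherwise let $t_{k+1}=t_k$.

Then $p_k$ respects $t_{k+1}$. Choose $p_{k+1}\le p_k$ in $E_k$ satisfying (6.1) for $t_{k+1}$, $\eta_k$ and $2^{-k}$.

Let $G$ be the filter generated by the $p_k$. By (6.1), $v_G$ extends $\bigcup_kt_k$. The two kinds of tasks therefore give the two clauses of fitting. ∎

By Lemma 6.4, the fusion lemma applies when $E=\mathbb S\cap M$ and the $E_k$ list the sets $D\cap M$ for dense open $D\in M$. We call this *basic fusion*. The filter it produces is $M$-generic.

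### 6.5. The three iteration properties

**$\mathbb S$ is ${<}\omega_1$-proper.** For a tower with $\mathbb S\in M_0$, write $\delta_i=M_i\cap\omega_1$. We prove the following by induction on $\rho$, for all towers simultaneously:

> If $p\in\mathbb S\cap M_0$ respects a finite partial $t:T_{\delta_\rho}\to\mathbb Q$, then some $r\le p$ is generic for all $M_i$, $i\le\rho$, and has $\alpha_r=\delta_\rho$ and $t\subseteq f_r$.

For $\rho=0$, use basic fusion with the true top and take $r_G$.

Let $\rho>0$. For $-1\le i<\rho$, let $K_i$ be the set of conditions in $M_{i+1}$ that are generic for all $M_j$ with $0\le j\le i$. Thus $p\in K_{-1}$. The induction hypothesis for the tower $\langle M_j:i<j\le i'\rangle$, together with elementarity of $M_{i'+1}$, gives:

$(\dagger)$ If $i<i'<\rho$ and $p'\in K_i$ respects a finite partial $s:T_{\delta_{i'}}\to\mathbb Q$, then some $r\le p'$ in $K_{i'}$ has $\alpha_r=\delta_{i'}$ and $s\subseteq f_r$.

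Suppose that $\rho=i'+1$. Choose $s$ with $v_p(x)<s(x|\delta_{i'})<t(x)$ for all $x\in\operatorname{dom}t$. Apply $(\dagger)$ to $p$ and $s$. The resulting condition lies in $M_\rho$ and respects $t$, so basic fusion in $M_\rho$ with the true top finishes this case.

Suppose that $\rho$ is a limit, and take $i_k\nearrow\rho$. Put
$$E=\bigcup_{-1\le i<\rho}K_i,\qquad E_k=\bigcup_{i_k\le i<\rho}K_i.$$
These sets satisfy the hypothesis of Lemma 6.5 for $M_\rho$. Indeed, let $p'\in K_i$ respect a target $t'$, and let $k,\eta,\varepsilon$ be given. Choose $i'<\rho$ above $i$ and $i_k$ such that $\delta_{i'}\ge\eta$ and the branches in $\operatorname{dom}t'$ have distinct restrictions to $\delta_{i'}$. Then apply $(\dagger)$ with $s(b|\delta_{i'})$ strictly between $\max(v_{p'}(b),t'(b)-\varepsilon)$ and $t'(b)$.

Fusion with the true top now gives $r_G\le p$ that extends $t$ and is generic for every $M_i$, $i<\rho$. It is therefore also generic for their union $M_\rho$.

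**$\mathbb S$ is $\mathbb D$-complete for a simple countably complete system.** Let $(N,R,r)$ be the collapse of $(M,\mathbb S,p)$. The collapse fixes the nodes of $T_{<\delta}$ and the first two coordinates of conditions. It sends each $U$ occurring in a promise to its part below $\delta$. Hence branches, tops and fitting can be expressed in terms of $(N,R)$ alone, by fixed formulas over $H(\omega_1)$.

For a top $\tau$, let $\mathcal X_\tau$ be the set of $N$-generic filters containing $r$ that fit $\tau$. For other $\tau\in H(\omega_1)$, let $\mathcal X_\tau$ be the set of all $N$-generic filters containing $r$. By basic fusion, any countably many of these sets intersect.

For an arbitrary triple $(N,R,r)$, use the same formulas if they give a family with the countable intersection property. Otherwise let every $\mathcal X_\tau$ be the set of all $N$-generic filters containing $r$. This case distinction is first-order over $H(\omega_1)$, so we have defined a simple countably complete system $\mathbb D$. The true top witnesses that $\mathbb S$ is $\mathbb D$-complete.

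**$\mathbb S$ has the $\aleph_2$-p.i.c.** Let $h:M\to M'$ and $p$ be as in Section 6.2. The map $h$ is the identity on the transitive set $M\cap H(\omega_1)$. So $M'\cap\omega_1=\delta$, and $h$ preserves the first two coordinates of conditions.

Define a second top for $M$ by $Y^\tau=T_\delta$ and $U^\tau=h(U)_\delta$. To check that it is a top, suppose that $(U,\bar q)\in\Gamma_s$ with $s\in\mathbb S\cap M$. Then $h(U)$ agrees with $U$ below $\delta$. It is also dispersed on $C_{h(s)}$, which contains $\alpha_s$ and $\delta$.

By basic fusion, take an $M$-generic filter $G\ni p$ that fits both this top and the true top. Then $h[G]$ is $M'$-generic and fits the true top for $M'$. The conditions $r_G$ and $r_{h[G]}$ have the same first two coordinates, so they have a common extension. That extension forces $\dot G\cap M=G$ and $\dot G\cap M'=h[G]$, as required.

### 6.6. The model

Start with GCH, and iterate forcings $\mathbb S(T)$ with countable support for $\omega_2$ steps. By Shelah's theorem, the iteration is proper, adds no reals, and has the $\aleph_2$-chain condition. Inductively, each stage has a dense subset of size at most $\aleph_2$ and forces $2^{\aleph_1}=\aleph_2$, by counting names. So cardinals and GCH are preserved.

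By the chain condition, every subtree of $\omega^{<\omega_1}$ in the final model appears at an intermediate stage. Use bookkeeping to consider each such tree at a later stage, and force with $\mathbb S(T)$ there if $T$ is then a downward closed Aronszajn tree.

A downward closed tree that is Aronszajn in the final model was Aronszajn when it was considered. It therefore received a $C$-map for a club $C$ containing $0$, and this remains a $C$-map in the final model. By Section 6.1, every Aronszajn tree in the final model has a continuous increasing map into $\mathbb Q$. ∎
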